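# A sharp growth threshold for Helgason's support theorem and the kernel of the Radon transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Helgason's support theorem, and the description of the kernel of the Radon transform, remain true for functions that may grow like $e^{\omega(t)}$ at distance $t$ from each hyperplane, with no uniformity in the hyperplane. This holds if and only if $\int_1^\infty\omega(t)t^{-2}dt<\infty$. The same threshold governs uniqueness and the support theorem for every $k$-plane transform.

## 1. Introduction

Let $n\ge2$, and let $Rf(\theta,t)$ be the integral of $f$ over the hyperplane $x\cdot\theta=t$ in $\mathbb R^n$. For a spherical harmonic $Y$, put $f_Y(r)=\int_{S^{n-1}}f(r\theta)Y(\theta)\,d\theta$.

### Known results

*Support.* Helgason [H] proved that if $f$ is continuous and rapidly decreasing, and $Rf=0$ for $|t|>a$, then $f=0$ for $|x|>a$. Rubin [Ru, Theorem 1.2] weakened the hypothesis to
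$$\int_{|x|>a}|f(x)|\,|x|^m\,dx<\infty\quad\text{for all }m.\tag{1.1}$$
See [BL] for measures. Boman [B1, B3] showed that, given an integrability condition at infinity, rapid decay is needed only outside a closed cone lying, apart from its vertex, in an open half-space. He also treats analytic weights and local statements, which we do not consider.

*Kernel.* Suppose that
$$\int_{|x|>b}|f(x)|\,|x|^{-1}dx<\infty\quad\text{for all }b>a.\tag{1.2}$$
Then $Rf=0$ a.e. for $|t|>a$ if and only if, for every $m$ and every $Y$ of degree $m$,
$$f_Y(r)=\sum_{1\le j\le m/2}c_j(Y)\,r^{2j-m-n}\quad\text{for a.e. }r>a.\tag{1.3}$$
Rubin [Ru, Theorem 1.3] proved this for $a=0$ under an extra assumption at the origin. The form just stated is due to Estrada and Rubin [ER, Theorem 3.7]; see [Q] for an earlier $L^2$ theory. Estrada and Rubin ask what the kernel is when (1.2) fails.

*Nonuniqueness.* Zalcman [Z], Armitage [A], and Armitage and Goldstein [AG] constructed nonzero entire or harmonic functions with zero integral over every hyperplane. By the Phragmén–Lindelöf principle, the planar entire examples have infinite order. Ramm [Ra] asks for the weakest natural growth restriction that restores injectivity.

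### New results

A *weight* is a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$. No regularity is assumed. Put
$$J(\omega)=\int_1^\infty\frac{\omega(t)}{t^2}\,dt,\qquad d_L(x)=\operatorname{dist}(x,L).$$

**Theorem A.** Let $1\le k\le n-1$ and let $\omega$ be a weight.

**(i)** Suppose $J(\omega)<\infty$. Let $K\subset\{|x|<b\}$ be compact and convex, and let $f\in L^1_{loc}(\mathbb R^n\setminus K)$. Assume that
$$\int_{|x|>b}|f(x)|\,|x|^m\,e^{-\omega(d_L(x))}\,dx<\infty\tag{1.4}$$
for every $m\ge0$ and every $k$-dimensional linear subspace $L$. If $f$ has integral zero over almost every $k$-plane missing $K$, then $f=0$ a.e. outside $K$. If $K=\emptyset$, it suffices to assume (1.4) for $m=0$.

**(ii)** Suppose $J(\omega)=\infty$. Then there is $f\in C^\infty(\mathbb R^n)$, with noncompact support, whose integral over every $k$-plane is zero and which satisfies
$$|f(x)|\le C_{m,L}\,(1+|x|)^{-m}e^{\omega(d_L(x))}$$
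for every $m$ and every $k$-dimensional subspace $L$. Thus both assertions of (i) fail.

Rubin's support theorem is the case $\omega=0$, $k=n-1$.

Let $a\ge0$. Call $f\in L^1_{loc}(\{|x|>a\})$ *$\omega$-admissible* if, for some $b>a$, we can write $f=f_1+f_2$ on $|x|>b$ with
$$\int_{|x|>b}\frac{|f_1|}{|x|}\,dx<\infty,\qquad \int_{|x|>b}|f_2|\,e^{-\omega(|x\cdot\theta|)}\,dx<\infty\quad\text{for every }\theta\in S^{n-1}.$$

**Theorem B.** Let $J(\omega)<\infty$ and let $f$ be $\omega$-admissible. Then $Rf=0$ a.e. for $|t|>a$ if and only if (1.3) holds.

The Estrada–Rubin theorem is the case $f_2=0$. By Theorem A(ii), Theorem B fails, with $a=0$, for every weight with $J(\omega)=\infty$.

In the support theorem, rapid decay is in fact needed only near each single line.

**Theorem C.** Let $J(\omega)<\infty$, let $f$ be $\omega$-admissible, and let $Rf=0$ a.e. for $|t|>a$. Suppose that each unit vector $v$ satisfies one of the following conditions.

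- **(T)** $\int_{|x|>b}|f|\,|x|^me^{-\omega(d_{\mathbb Rv}(x))}dx<\infty$ for all $m$.
- **(C)** There is an open cone $\Gamma$ containing $v$ or $-v$ such that $\int_{\Gamma\cap\{|x|>b\}}|f|\,|x|^mdx<\infty$ for all $m$.

Then $f=0$ a.e. for $|x|>a$.

Alternative (C) covers Boman's cone hypothesis. Alternative (T) is the new one.

**Remarks.**

1. Condition (1.4) implies neither (1.2) nor polynomial growth. For $0<\gamma<\gamma'<1$, let $f=e^{|x|^\gamma}$ within distance $1$ of the curve $(s,\,s/\log s,\dots,s/\log^{n-1}s)$, $s\ge2$, and $f=0$ elsewhere. On this curve $|x\cdot\theta|\ge c_\theta s/\log^{n-1}s$ for large $s$. So (1.4) holds with $\omega(t)=t^{\gamma'}$.

2. "Every $L$" cannot be replaced by "almost every $L$". Take $\omega(t)=\sqrt t$ and $f=\psi(x_1,\dots,x_k)$, where $0\ne\psi\in C_c^\infty(\mathbb R^k)$ has integral zero. For $n=2$, only one $L$ is exceptional.

3. Part (ii) gives null functions of subexponential growth, for example $O(e^{|x|/\log|x|})$. It also gives nonzero smooth functions on $\mathbb R^3$ with zero integral over every line. I know of no earlier examples of either kind.

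4. For hyperplanes, (1.4) with $m=0$ restricts the growth of $R|f|(\theta,t)$ in $t$. Theorem A answers Ramm's question when growth is measured in this way. It does not decide whether a pointwise bound on $f$ alone, such as boundedness, suffices.

## 2. Tools

In Sections 2–4 we assume $J(\omega)<\infty$. Enlarging $\omega$ weakens our hypotheses, so we also assume $\omega(t)\ge2\log(1+t)$. We write $\hat u(\xi)=\int u(x)e^{-ix\cdot\xi}dx$ and call $\operatorname{supp}\hat u$ the *spectrum* of $u$.

### Test functions

For $\lambda\ge1$ put $w_\lambda(x)=e^{\lambda\omega(\lambda|x|)}$. We use the following inequalities without comment:
$$w_\lambda(x+y)\le w_{2\lambda}(x)w_{2\lambda}(y),\qquad w_\lambda w_\mu\le w_{\lambda+\mu},$$
$$w_\lambda(cx)\le w_{c\lambda}(x)\quad(c\ge1),\qquad (1+|x|)^\lambda\le w_\lambda(x).$$

A continuous function $\beta$ is *small* if $\|\beta\|_\lambda:=\sup|\beta|w_\lambda<\infty$ for all $\lambda$. Translates, dilates, convolutions and polynomial multiples of small functions are small. We use two classes:

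- $\mathcal D_\omega(U)$ consists of the $\phi\in C_c^\infty(U)$ with $\hat\phi$ small.
- $\mathcal B_N$ consists of the small functions with spectrum in $\{|\xi|\le N\}$.

A function $\beta\in\mathcal B_N$ has bounded second derivatives, so $|\nabla\beta(x)|\le C\sup_{|y-x|\le1}|\beta(y)|^{1/2}$. Hence $\mathcal B_N$ is closed under differentiation, and $\mathcal D_\omega$ is closed under multiplication by polynomials.

In every dimension there is a radial $\eta\in\mathcal D_\omega(\{|x|<1\})$ with $\eta\ge0$ and $\int\eta=1$. We recall the classical construction [I]. Since $\sum_j2^{-j}\omega(\lambda2^j)<\infty$ for each $\lambda$, a diagonal argument gives positive integers $n_j$ with $\sum n_j2^{-j}<\infty$ and $n_j\ge\lambda\omega(\lambda2^j)$ for $j\ge j(\lambda)$. Convolve the uniform probability measures on $[-2^{-j},2^{-j}]$, each taken $n_j$ times. The result has compact support. Its Fourier transform has modulus at most $e^{-n_j}$ for $|t|\ge e2^j$, so it is small. Now take a tensor power, dilate, and average over rotations.

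In dimension $d$, put $\eta_{z,\ell}(x)=\ell^{-d}\eta((x-z)/\ell)$. Define $\rho$ by $\hat\rho=1_{\{|\xi|\le3/4\}}*\eta_{0,1/4}$. Then $\rho\in\mathcal B_1$ is real and even, and $\hat\rho=1$ for $|\xi|\le1/2$. Put
$$\rho_\varepsilon(x)=\varepsilon^d\rho(\varepsilon x),\qquad \varphi_\varepsilon=\rho_\varepsilon-\rho_{\varepsilon/2},\qquad\varphi=\varphi_1 .$$
The spectrum of $\varphi$ lies in $\{1/4\le|\xi|\le1\}$.

### A Baire category lemma

An *$\omega$-functional* is a linear form $H$ on $\mathcal D_\omega(\mathbb R^n)$ with the following property: for each $r$ there are $C,\lambda$ such that $|H(\phi)|\le C\|\hat\phi\|_\lambda$ whenever $\phi$ is supported in $\{|x|\le r\}$. The next lemma adapts Łojasiewicz's theorem [Ł] that a distribution with value zero at every point vanishes.

**Lemma 1.** Let $H$ be an $\omega$-functional, $U$ an open set, and $h\in L^1_{loc}(U)$. Assume that

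1. for every $z_0\in U$, the quantity $M(z_0)=\sup\{|H(\eta_{z,\ell})|:0<\ell\le1,\ |z-z_0|<2\ell\}$ is finite;
2. $H(\eta_{z,\ell})\to h(z)$ as $\ell\to0$, for a.e. $z\in U$.

Then $H(\phi)=\int h\phi$ for all $\phi\in\mathcal D_\omega(U)$.

By the continuity of $H$, only small $\ell$ matter in condition 1.

*Proof.* If $\mu_i\to\mu$ boundedly and locally uniformly, and $\beta$ is small, then $\|(\mu_i-\mu)\beta\|_\lambda\to0$. Apply this on the Fourier side, first to Riemann sums for $\phi*\eta_{0,\ell}=\int\phi(z)\eta_{z,\ell}\,dz$, and then as $\ell\to0$. For $\phi\in\mathcal D_\omega(U)$ we obtain
$$H(\phi)-\int h\phi=\lim_{\ell\to0}\int\phi(z)\Big[H(\eta_{z,\ell})-\int h\,\eta_{z,\ell}\Big]dz.\tag{2.1}$$
Let $S$ be the set of points of $U$ having no neighbourhood on which $H=h$. It is closed in $U$. If $\phi\in\mathcal D_\omega(U\setminus S)$, the integrand in (2.1) vanishes for small $\ell$. So $H=h$ on $\mathcal D_\omega(U\setminus S)$.

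Suppose $S\ne\emptyset$. The sets $\{M>c\}$ are open. By Baire's theorem there are an open ball $B\subset U$ meeting $S$ and a constant $c$ such that $M\le c$ on $S\cap B$.

Let $\phi\in\mathcal D_\omega(B)$. For small $\ell$, only the points $z\in\operatorname{supp}\phi$ with $\operatorname{dist}(z,S)\le\ell$ contribute to (2.1). At these points $|H(\eta_{z,\ell})|\le c$. Integrated over this set, the first term tends to $\int_S\phi h$ by dominated convergence. The second term has the same limit, because mollifications of $h$ converge in $L^1_{loc}$. Thus $H=h$ on $B$, a contradiction. ∎

### Band-limited functions of one variable

For $\sigma>0$, let $PW_\sigma$ be the set of functions $F(s)=\langle\Lambda,e^{ist}\rangle$, where $\Lambda$ is a distribution supported in $I=[-\sigma,\sigma]$. For such $F$ and Schwartz $\psi$,
$$\int F\hat\psi=2\pi\langle\Lambda,\psi\rangle.\tag{2.2}$$
For a function on $\mathbb R\setminus\{0\}$, "$F\in PW_\sigma$" means that it extends to such a function. Let $\mathcal G$ be the set of small Schwartz functions $\psi$ on $\mathbb R$ with $\hat\psi=0$ near $0$. Let $\mathcal G_\sigma$ consist of those $\psi\in\mathcal G$ that vanish near $I$.

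Fix $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $I$. The operator $u\mapsto\chi\cdot(\rho_\varepsilon*u)$ has norm $O(\varepsilon)$ on $L^1$. So, for small $\varepsilon$ and every $\psi\in C_c^\infty$, the equation
$$u_\varepsilon=\psi+\chi\cdot(\rho_\varepsilon*u_\varepsilon)$$
has a unique solution, and $\|u_\varepsilon\|_{L^1}\le2\|\psi\|_{L^1}$. The equation shows that $u_\varepsilon\in C_c^\infty$ and that $u_\varepsilon\to\psi$ in $C_c^\infty$ as $\varepsilon\to0$. Define
$$T_\varepsilon\psi=u_\varepsilon-\rho_\varepsilon*u_\varepsilon=\psi+(\chi-1)(\rho_\varepsilon*u_\varepsilon).$$
Then $T_\varepsilon\psi\in\mathcal G$, its Fourier transform vanishes on $|\tau|\le\varepsilon/2$, and $T_\varepsilon\psi=\psi$ near $I$. The map $T_\varepsilon$ is linear and continuous from $C_c^\infty$ to the Schwartz space.

**Lemma 2.** (a) There is $\delta=\delta(\sigma)\in(0,1)$ such that, for all $F\in PW_\sigma$ and all integers $p,M\ge0$,
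$$\sup_{|s|\le1}|F^{(p)}(s)|\le C_{\sigma,p,M}\int_{|\tau|\ge\delta}|F(\tau)|\,|\tau|^{-M}d\tau .$$

(b) Let $F$ be continuous on $\mathbb R\setminus\{0\}$ and bounded outside each neighbourhood of $0$. Then $F\in PW_\sigma$ if and only if $\int F\hat\psi=0$ for all $\psi\in\mathcal G_\sigma$.

*Proof.* Fix a small $\varepsilon$, and put $T=T_\varepsilon$ and $\delta=\varepsilon/2$.

(a) Apply (2.2) to $\psi=T(\chi(t)(it)^pe^{ist})$. For $|s|\le1$ these functions form a bounded set in the Schwartz space, and $\langle\Lambda,\psi\rangle=F^{(p)}(s)$.

(b) Necessity follows from (2.2). Conversely, define a distribution $\Lambda$ by $2\pi\langle\Lambda,\psi\rangle=\int F\,\widehat{T\psi}$. If $\psi$ vanishes near $I$, then $T\psi\in\mathcal G_\sigma$. Hence $\operatorname{supp}\Lambda\subset I$. For $\psi\in\mathcal G$ we have $\psi-T(\chi\psi)\in\mathcal G_\sigma$, so (2.2) holds for $\psi$. Take $\hat\psi=\eta_{s,\ell}$ with $s\neq0$, and let $\ell\to0$. This gives $F(s)=\langle\Lambda,e^{ist}\rangle$. ∎

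**Lemma 3.** Let $a>0$, let $m\ge0$ be an integer, and let $g/w_\lambda\in L^1(\mathbb R)$ for some $\lambda$. Put $G_B(\tau)=\int g(t)B(\tau t)\,dt$. Suppose $\tau^mG_B(\tau)\in PW_{aN}$ for all $N>0$ and all $B\in\mathcal B_N(\mathbb R)$. Then $g^{(m)}=0$ on $|t|>a$, as a distribution.

*Proof.* Take $\sigma=a$ above. Let $\psi_0\in C_c^\infty(\{|t|>a\})$ and $\psi=T_\varepsilon\psi_0\in\mathcal G_a$. The derivative $\psi^{(m)}$ is also small. Let $B(t)=\int e^{i\theta t}\eta_{1,\ell}(\theta)\,d\theta\in\mathcal B_{1+\ell}$. For small $\ell$, (2.2) and Fubini's theorem give
$$0=\int(i\tau)^mG_B(\tau)\hat\psi(\tau)\,d\tau=2\pi\iint g(t)\,\psi^{(m)}(\theta t)\,\eta_{1,\ell}(\theta)\,d\theta\,dt .$$
Letting $\ell\to0$ yields $\int g\psi^{(m)}=0$. By the definition of $T_\varepsilon$, this says
$$\int g\,u_\varepsilon^{(m)}=\varepsilon\int u_\varepsilon(s)\,\varepsilon^mG_{B_s}(\varepsilon)\,ds,\qquad B_s=\rho^{(m)}(\cdot-\varepsilon s)\in\mathcal B_1 .$$
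For $s$ in a compact set, the functions $G_{B_s}$ are uniformly bounded on $|\tau|\ge\delta$. So $\varepsilon^mG_{B_s}(\varepsilon)=O(1)$ by Lemma 2(a). Letting $\varepsilon\to0$ gives $\int g\psi_0^{(m)}=0$. ∎

## 3. The kernel

Each of the statements "$Rf=0$ for $|t|>a$", "(1.3)" and "$f=0$ for $|x|>a$" holds for $a$ if and only if it holds for all $a'>a$. For (1.3) this uses the linear independence of powers. We may therefore replace $a$ by $a'$, cut $f$ off, and absorb a bounded annulus into $f_1$. So in Theorems B and C we may assume:

> $a>0$; $f=f_1+f_2$ on $\mathbb R^n$; both terms vanish for $|x|\le a$; and the admissibility conditions hold with $b=a$.

Since $\int_{S^{n-1}}e^{-\omega(|x\cdot\theta|)}d\theta\le C/|x|$, the set
$$\Theta=\Big\{\theta\in S^{n-1}:\int|f|\,e^{-\omega(|x\cdot\theta|)}dx<\infty\Big\}$$
has full measure. Also $f_1/w_1$ and $f_2/w_1$ are integrable. For small $\beta$ define
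$$F_\beta(\tau)=\int f(x)\beta(\tau x)\,dx,\qquad\tau\neq0 .$$
This function is continuous, and $|F_\beta(\tau)|\le\|f/w_1\|_{L^1}\|\beta\|_\lambda$ for $|\tau|\ge1/\lambda$. Fix $\delta=\delta(a)$ from Lemma 2(a). That lemma gives
$$F_\beta\in PW_a\quad\Longrightarrow\quad\sup_{\mathbb R}|F_\beta|\le C\|\beta\|_{1/\delta}.\tag{3.1}$$

**Proposition 4.** $Rf=0$ a.e. for $|t|>a$ if and only if
$$F_\beta\in PW_{aN}\quad\text{for all }N>0\text{ and all }\beta\in\mathcal B_N(\mathbb R^n).\tag{P}$$

*Proof.* In Steps 1 and 2, assume $Rf=0$ a.e. for $|t|>a$.

**Step 1: (P) holds when the spectrum of $\beta$ avoids $0$.** Fix $\psi\in\mathcal G_{aN}$. Choose $N'>N$ and $\kappa>0$ such that $\psi=0$ on $[-aN',aN']$ and $\hat\psi=0$ on $[-\kappa,\kappa]$. Let $U=\{\theta\in\mathbb R^n:0<|\theta|<N'\}$. For $\phi\in\mathcal D_\omega(\mathbb R^n)$ put
$$\Psi_\phi(x)=\int\psi(x\cdot\theta)\phi(\theta)\,d\theta=\frac1{2\pi}\int_{|\tau|\ge\kappa}\hat\psi(\tau)\hat\phi(-\tau x)\,d\tau.\tag{3.2}$$
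The second expression shows that $H(\phi)=\int f_2\Psi_\phi$ is an $\omega$-functional.

Put $h_i(\theta)=\int f_i(x)\psi(x\cdot\theta)\,dx$. For a.e. $\theta\in U$,
$$h_1(\theta)+h_2(\theta)=\int Rf(\theta/|\theta|,t)\,\psi(|\theta|t)\,dt=0 .$$
Since $\int_U|\psi(x\cdot\theta)|\,d\theta\le C/|x|$, we have $h_1\in L^1(U)$, and $\int f_1\Psi_\phi=\int h_1\phi$ for $\phi\in\mathcal D_\omega(U)$. In particular $h_2\in L^1(U)$.

We check the hypotheses of Lemma 1 for $H$ and $h_2$. Let $\theta_0\in U$, $|z-\theta_0|<2\ell$, $\phi=\eta_{z,\ell}$ and $s=|x\cdot\theta_0|$.

- If $6\ell|x|\le s$, then $|x\cdot\theta|\ge s/2$ on $\operatorname{supp}\phi$. The first expression in (3.2) gives $|\Psi_\phi(x)|\le\sup_{|t|\ge s/2}|\psi(t)|$.
- If $6\ell|x|>s$, the second expression gives $|\Psi_\phi(x)|\le C\sup_{|\xi|\ge\kappa s/6}|\hat\eta(\xi)|$.

Thus
$$|\Psi_\phi(x)|\le C_{\theta_0}\,e^{-\omega(|x\cdot\theta_0|/|\theta_0|)},$$
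uniformly in $z$ and $\ell$. The hypothesis on $f_2$ now gives condition 1 of Lemma 1. Dominated convergence gives $H(\eta_{\theta_0,\ell})\to h_2(\theta_0)$, which is condition 2.

Hence $\int f\Psi_\phi=\int(h_1+h_2)\phi=0$ for all $\phi\in\mathcal D_\omega(U)$. Taking $\phi=(2\pi)^{-n}\hat\beta$ gives $\int F_\beta\hat\psi=0$. By Lemma 2(b), $F_\beta\in PW_{aN}$.

**Step 2: the zero frequency.** Put $Q(z,\tau)=\int f(x)\varphi(\tau x-z)\,dx$. By Step 1, $Q(z,\cdot)\in PW_a$. By (3.1), for a fixed $\lambda$,
$$|Q(z,\tau)|\le Cw_\lambda(z)\quad\text{for all }z,\tau.\tag{3.3}$$
For $0<\varepsilon\le1$, Lemma 2(a) also gives
$$|Q(z,\varepsilon)|\le C\int_{|\tau|\ge\delta}\int|f(x)|\,|\varphi(\tau x-z)|\,dx\,\frac{d\tau}{\tau^2}.\tag{3.4}$$
Fix $\theta\in\Theta$. For bounded $s$ and $|\tau|\ge\delta$, we have $\int_{z\cdot\theta=s}|\varphi(\tau x-z)|\,dz\le Ce^{-\omega(|x\cdot\theta|)}$. By (3.4), $\int_{z\cdot\theta=s}|Q(z,\varepsilon)|\,dz$ is therefore bounded, uniformly for bounded $s$ and $0<\varepsilon\le1$.

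Since $f*\varphi_\varepsilon(y)=\varepsilon^nQ(\varepsilon y,\varepsilon)$, it follows that
$$|f*\varphi_\varepsilon(y)|\le C\varepsilon^nw_\lambda(y),\qquad\int_{y\cdot\theta=t}|f*\varphi_\varepsilon|\le C_t\,\varepsilon\qquad(0<\varepsilon\le1).\tag{3.5}$$

Fix any $\varepsilon>0$ and put $P_j=f*\rho_{2^{-j}\varepsilon}$. By (3.5), the continuous functions $P_j$ are dominated by some $Cw_\mu$ and converge locally uniformly to a function $P$.

Let $\Sigma$ be a hyperplane perpendicular to $\theta$. By Fubini's theorem, $P_j|_\Sigma$ is integrable and its spectrum lies in the ball of radius $2^{-j}\varepsilon$. By (3.5), $P_j\to P$ in $L^1(\Sigma)$. The Fourier transform of $P|_\Sigma$ is thus continuous and supported at one point, so it vanishes. Hence $P=0$.

Now let $\beta\in\mathcal B_N$ be arbitrary, and put $F_j=F_{\beta-\beta*\rho_{2^{-j}}}$. By Step 1, $F_j\in PW_{aN}$. By (3.3),
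$$F_{j+1}(\tau)-F_j(\tau)=2^{-jn}\int\beta(y)\,Q(2^{-j}y,2^{-j}\tau)\,dy=O(2^{-jn})$$
uniformly in $\tau$. So $F_j$ converges uniformly on $\mathbb R$, and its limit lies in $PW_{aN}$. For $\tau\ne0$,
$$F_\beta(\tau)-F_j(\tau)=\int(f*\rho_{2^{-j}|\tau|})(x)\,\beta(\tau x)\,dx\to0,$$
because $P=0$. This proves (P).

**Step 3: the converse.** Assume (P). Let $\theta\in\Theta$, $g=Rf(\theta,\cdot)$ and $B\in\mathcal B_N(\mathbb R)$. The function $\beta_\ell(x)=B(x\cdot\theta)\hat\eta(\ell x)$ lies in $\mathcal B_{N+\ell}$. As $\ell\to0$, $F_{\beta_\ell}\to G_B$ pointwise, and boundedly outside each neighbourhood of $0$. Every $\psi\in\mathcal G_{aN}$ lies in $\mathcal G_{a(N+\ell)}$ for small $\ell$. So $G_B\in PW_{aN}$ by Lemma 2(b). Lemma 3 with $m=0$ gives $g=0$ a.e. for $|t|>a$. ∎

**Proof of Theorem B.** It remains to show that (P) is equivalent to (1.3).

Assume (P). Let $Y$ have degree $m$, and put $g(t)=|t|^{m+n-1}f_Y(|t|)$. For odd $B$ we have $G_B=0$. Let $B\in\mathcal B_N(\mathbb R)$ be even. Then $B(|x|)\in\mathcal B_N(\mathbb R^n)$, because $\cos(s|x|)$ has spectrum in the ball of radius $|s|$. Hence
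$$\beta(x)=|x|^mY(x/|x|)B(|x|)\in\mathcal B_N,\qquad 2F_\beta(\tau)=\tau^mG_B(\tau).$$
By Lemma 3, $g(t)=\sum_{0\le p<m}d_p|t|^p$ for a.e. $|t|>a$. Taking $B=\rho^2$, we get
$$G_B(\tau)=(\text{an entire function})+\sum_{p<m}d_p\,|\tau|^{-p-1}\int|t|^p\rho(t)^2dt .$$
Since $\tau^mG_B$ is entire, $d_p=0$ for even $p$. Writing $p=2j-1$ gives (1.3).

Conversely, assume (1.3). Let $q_i$ be an approximate identity on $SO(n)$ consisting of polynomials. Then $f^{(i)}(x)=\int q_i(A)f(Ax)\,dA$ converges to $f$ in $L^1(dx/w_1)$. On $|x|>a$, each $f^{(i)}$ is a finite sum of functions $|x|^{2j-m-n}Y(x/|x|)$ with $\deg Y=m$ and $1\le j\le m/2$.

These functions satisfy (1.2), and their Radon transforms vanish for $t\ne0$ [Ru, Theorem 1.3(i)]. By Proposition 4, each $f^{(i)}$ satisfies (P). By Lemma 2(b), (P) passes to the limit. ∎

## 4. Support theorems

**Proof of Theorem C.** We keep the normalization of Section 3, so (P) and (1.3) hold. We shall show that the Taylor coefficients of $F_\phi$ at $0$ define $\omega$-functionals of $\phi$, and then apply Lemma 1 a second time.

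Let $\phi\in\mathcal D_\omega$ be supported in $\{|x|\le r\}$, with $r\ge1$. Write
$$\phi(x)=\sum_{j\ge0}\gamma_j(2^jx),\qquad\gamma_0=\phi*\rho,\qquad\gamma_j(x)=(\phi*\varphi_{2^j})(2^{-j}x)\quad(j\ge1).$$
Each $\gamma_j$ lies in $\mathcal B_1$. For $j\ge1$ we use the bound
$$|\gamma_j(x)|\le C\int_{|\xi|\ge2^{j-2}}|\hat\phi|\qquad\text{if }|x|\le2^{j+1}r,$$
and the bound
$$|\gamma_j(x)|\le2^{jn}\|\phi\|_{L^1}\sup_{|u|\ge|x|/2}|\varphi(u)|\qquad\text{if }|x|>2^{j+1}r.$$
They show that for all $\lambda,M,r$ there are $C,\mu$ with
$$\|\gamma_j\|_\lambda\le C2^{-jM}\|\hat\phi\|_\mu\qquad(j\ge0).\tag{4.1}$$

By (3.1) and Bernstein's inequality, $\sup|F_\gamma^{(p)}|\le C_p\|\gamma\|_{1/\delta}$ for $\gamma\in\mathcal B_1$. So the series $F_\phi(\tau)=\sum_jF_{\gamma_j}(2^j\tau)$ converges uniformly with all its derivatives. Thus $F_\phi$ extends smoothly to $\tau=0$, and
$$H_p(\phi)=F_\phi^{(p)}(0)$$
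is an $\omega$-functional for each $p\ge0$.

We claim that for each $x_0\ne0$,
$$\sup_{|z-x_0|<2\ell}|H_p(\eta_{z,\ell})|\to0\qquad(\ell\to0).\tag{4.2}$$
Put $v=x_0/|x_0|$.

*Suppose $v$ satisfies (C).* For small $\ell$, the function $\phi=\eta_{z,\ell}$ is supported in $\Gamma$ or in $-\Gamma$, and away from $0$. Hence $F_\phi(\tau)=O(|\tau|^m)$ for every $m$, as $\tau\to0$ from one side. So $H_p(\phi)=0$.

*Suppose $v$ satisfies (T).* For $y\in\mathbb Rv$ and $|\tau|\ge\delta$,
$$|\tau x-y|\ge\delta\,d_{\mathbb Rv}(x),\qquad1+|y|\le(1+|\tau x-y|)(1+|\tau|)(1+|x|).$$
So for each $m$ there are $C,\lambda$ such that, for all $\gamma\in\mathcal B_1$,
$$|F_{\gamma(\cdot-y)}(\tau)|\le C\|\gamma\|_\lambda(1+|\tau|)^m(1+|y|)^{-m}\qquad(|\tau|\ge\delta).$$
Lemma 2(a) gives $|F^{(p)}_{\gamma(\cdot-y)}(0)|\le C\|\gamma\|_\lambda(1+|y|)^{-m}$. The pieces of the translate $\phi(\cdot-y)$ are $\gamma_j(\cdot-2^jy)$. Summing with (4.1), we obtain
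$$|H_p(\phi(\cdot-y))|\le C\|\hat\phi\|_\mu(1+|y|)^{-m}$$
for $y\in\mathbb Rv$ and $\phi$ supported in $\{|x|\le3\}$.

Take $\phi=\eta(\cdot-(z-x_0)/\ell)$ and $y=x_0/\ell$. Then $\eta_{z,\ell}(x)=\ell^{-n}\phi(x/\ell-y)$, so
$$H_p(\eta_{z,\ell})=\ell^{-n-p}H_p(\phi(\cdot-y))=O(\ell^{m-n-p}).$$
Choosing $m>n+p$ proves (4.2).

By Lemma 1, every $H_p$ vanishes on $\mathcal D_\omega(\mathbb R^n\setminus\{0\})$. Choose a nonzero radial function $\phi_0(|x|)\ge0$ in this space. For $Y$ of degree $m$, put $\phi(x)=|x|^mY(x/|x|)\phi_0(|x|)$. By (1.3), for small $\tau>0$,
$$F_\phi(\tau)=\sum_{1\le j\le m/2}c_j(Y)\,\tau^{m-2j}\int_0^\infty\phi_0(r)\,r^{2j-1}dr .$$
All derivatives of this polynomial vanish at $0$, so every $c_j(Y)$ is zero. Hence $f=0$. ∎

**Proof of Theorem A(i).** First let $k=n-1$. Then $f$ is admissible, with $f_1=0$.

If $K=\emptyset$, apply Theorem B with $a=0$. The function $r^{n-1}f_Y(r)$ is integrable near $0$, while the exponents $2j-m-1$ are at most $-1$. So all $c_j(Y)$ vanish, and $f=0$. Only (1.4) with $m=0$ was used.

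For general $K$, every $v$ satisfies (T), because $d_{\mathbb Rv}\ge d_L$ when $v\in L$. Translating $f$ preserves (1.4) if $\omega(t)$ is replaced by $\omega(t+c)$, which still has finite $J$. So Theorem C applies to every closed ball containing $K$. Since $K$ is the intersection of countably many such balls, $f=0$ a.e. outside $K$.

Now let $k<n-1$. Let $K_\varepsilon$ be the closed $\varepsilon$-neighbourhood of $K$. Put $g=(f1_{\mathbb R^n\setminus K_\varepsilon})*\zeta$, where $\zeta\in C_c^\infty(\{|x|<\varepsilon\})$. For a.e. $L$, the function $g$ has integral zero over every translate of $L$ missing $K_{2\varepsilon}$. By Fubini's theorem there is a $(k+1)$-dimensional subspace $W$ such that this holds for a.e. $L\subset W$.

For every $x_0\in W^\perp$ and every $L\subset W$, (1.4) gives
$$\int_W|g(x_0+y)|\,(1+|y|)^m\,e^{-\omega(d_L(y)+|x_0|+\varepsilon)}\,dy<\infty .$$
The hyperplane case, applied in each plane $x_0+W$, shows that $g=0$ outside $K_{2\varepsilon}$. Let $\zeta$ run through an approximate identity, and then let $\varepsilon\to0$. ∎

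## 5. Sharpness

Now let $\omega$ be any weight with $J(\omega)=\infty$. The scheme of the construction is Runge's pole pushing, familiar from the classical counterexamples. Here we push the spectrum of a Schwartz function instead of a pole. Lemma 6 is a dual relative of Levinson's uniqueness theorem [L] and of the quasianalytic versions of Holmgren's theorem [Hö, B2]. We prove it directly.

**Lemma 5.** Let $v$ be a unit vector and $\Gamma$ an open cone containing $\pm v$. There is a compact convex set $Z\subset\{\xi:\xi\cdot v>0\}$ with the following property. For each $\delta>0$ there are bounded continuous functions $\Pi_i$, with spectrum in $\delta Z$, such that $\Pi_i\to1$ pointwise and
$$|\Pi_i(x)|\le\exp\big(1_\Gamma(x)\,\omega(|x|)\big).$$

*Proof.* Write $x=sv+y$ with $y\perp v$. Choose $c>0$ such that $|y|<c|s|$ implies $x\in\Gamma$. Put
$$p(s)=\big(1-(1-e^{is})^3\big)\cos(s/2).$$
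Its spectrum lies in $[1/2,7/2]$, and $|p|\le9$. Also $p(s)=1-s^2/8+O(|s|^3)$, so $|p|\le1$ on some interval $[-s_0,s_0]$.

Let $q$ be the Fourier transform of an even probability density in $C_c^\infty(v^\perp)$, dilated so that $|q(y)|\le1/9$ for $|y|\ge c$. Put $P(x)=p(s_0s)q(y)$. Then
$$|P|\le9,\qquad P(x)=1+O(|x|^2),$$
and $|P(x)|>1$ only if $x\in\Gamma$ and $|x|>1$. Let $Z$ be the convex hull of the spectrum of $P$.

For $j\ge1$ put $t_j=\inf\{t\ge1:\omega(t)\ge3j\}$. These numbers are finite and tend to infinity. Let $\nu(r)=\#\{j:t_j<r\}$. Then $\nu(r)\le\omega(r)/3$ for all $r$, and $\nu(r)\ge\omega(r)/3-1$ for a.e. $r>1$. Therefore
$$\sum_j\frac1{t_j}=\int_1^\infty\frac{\nu(r)}{r^2}\,dr=\infty .$$
So for each $i$ we can choose numbers $a_j\in[0,1/t_j]$, $j\ge i$, finitely many of them nonzero, with $\sum a_j=\delta$. Put
$$\Pi_i(x)=\prod_{j\ge i}P(a_jx).$$
Its spectrum lies in $\sum a_jZ=\delta Z$. Since $\sum a_j^2\le\delta/t_i\to0$, we have $\Pi_i\to1$ pointwise. Outside $\Gamma$, no factor exceeds $1$ in modulus. On $\Gamma$, at most $\nu(|x|)$ factors do, and $9^{\nu(|x|)}\le e^{\omega(|x|)}$. ∎

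For a subspace $V$ and $0<\alpha<\pi/2$, let $\Gamma(V,\alpha)=\{x:d_V(x)<|x|\sin\alpha\}$. This is an open cone not containing $0$. For an open set $O$, let $\mathcal F(O)=\{u:\hat u\in C_c^\infty(O)\}$.

**Lemma 6.** Let $V$ be a nonzero proper subspace, $0<\alpha_0<\alpha<\pi/2$, and $m\ge0$. Then $\mathcal F(\Gamma(V^\perp,\alpha_0))$ is dense in $\mathcal F(\Gamma(V^\perp,\alpha))$ for the norm
$$\int|u(x)|\,(1+|x|)^m\exp\big(-1_{\Gamma(V,\alpha)}(x)\,\omega(|x|)\big)\,dx .$$

*Proof.* Let $X$ be the closure of $\mathcal F(\Gamma(V^\perp,\alpha_0))$. Let $\alpha_*$ be the supremum of the $\alpha'\le\alpha$ with $\mathcal F(\Gamma(V^\perp,\alpha'))\subset X$. Put $O=\Gamma(V^\perp,\alpha_*)$. Since spectra are compact, $\mathcal F(O)\subset X$. Suppose $\alpha_*<\alpha$.

A unit vector $\xi\in\partial O$ has the form $e\cos\alpha_*+e'\sin\alpha_*$, with unit vectors $e\in V^\perp$ and $e'\in V$. The boundary is smooth at $\xi$, with inner normal $v=e\sin\alpha_*-e'\cos\alpha_*$. Since $d_V(v)=\sin\alpha_*$, we have $\pm v\in\Gamma(V,\alpha)$.

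Take $Z$ from Lemma 5 for this $v$ and this cone. For small $\delta$ we have $\xi+\delta Z\subset O$. Hence $B+\delta Z\subset O$ for some open ball $B$ about $\xi$, and so $tB+t\delta Z\subset O$ for all $t>0$.

Let $u\in\mathcal F(tB)$, and take the functions $\Pi_i$ with spectrum in $t\delta Z$. Then $u\Pi_i\in\mathcal F(O)$, and $u\Pi_i\to u$ in norm by dominated convergence. Thus $\mathcal F(tB)\subset X$.

As $\xi$ and $t$ vary, the balls $tB$ together with $O$ cover $\Gamma(V^\perp,\alpha')$ for some $\alpha'>\alpha_*$, by compactness of the sphere. A partition of unity gives $\mathcal F(\Gamma(V^\perp,\alpha'))\subset X$. This contradicts the definition of $\alpha_*$. ∎

**Proof of Theorem A(ii).**

*A curve of subspaces.* Let $D(s)$ be a $k\times(n-k)$ matrix whose entries, in any order, are $s,s^2,s^4,s^8,\dots$. Let $V(s)\subset\mathbb R^{n-k}\times\mathbb R^k$ be its graph.

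Write a $k$-dimensional subspace $L$ as the kernel of a surjection $(A_1,A_2):\mathbb R^{n-k}\times\mathbb R^k\to\mathbb R^{n-k}$. The polynomial $D\mapsto\det(A_1+A_2D)$ is nonzero, since some graph is transversal to $L$. It has degree at most one in each entry of $D$. Its distinct monomials therefore become distinct powers of $s$, so $\det(A_1+A_2D(s))\not\equiv0$. By Cramer's rule, there are $c_L>0$ and $N_L$ such that, for small $s>0$,
$$d_L(x)\ge c_Ls^{N_L}|x|\qquad(x\in V(s)).$$

Put $V_j=V(1/\log j)$, $\Gamma_j=\Gamma(V_j,1/j)$ and $\Gamma_j^*=\Gamma(V_j^\perp,1/j)$. For each $L$ and all large $j$,
$$d_L(x)\ge|x|/j\ \text{ on }\Gamma_j,\qquad L^\perp\cap\Gamma_j^*=\emptyset.\tag{5.1}$$
The first assertion holds because $1/j=o((\log j)^{-N_L})$. It implies that $L$ is the graph of a map $S:V_j^\perp\to V_j$ with $\|S\|\le\cot(1/j)$. Then $L^\perp$ is the graph of $-S^*:V_j\to V_j^\perp$, which gives the second assertion.

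Put $O_j=\Gamma(V_j^\perp,1/(2j))$. Since $1/\log j-1/\log(j+1)=o(1/j)$, there is $j_0\ge2$ such that $O_j\subset\Gamma_{j+1}^*$ for all $j\ge j_0$.

*The iteration.* Choose $u_{j_0}\in\mathcal F(O_{j_0})$ with $\int|u_{j_0}|e^{-\omega(|x|)}dx=2$. Suppose $u_{j-1}\in\mathcal F(O_{j-1})\subset\mathcal F(\Gamma_j^*)$ has been chosen. The weight $\omega(t/j)$ also has infinite $J$. So Lemma 6 gives $u_j\in\mathcal F(O_j)$ with
$$\int|u_j-u_{j-1}|\,(1+|x|)^j\exp\big(-1_{\Gamma_j}(x)\,\omega(|x|/j)\big)\,dx\le2^{-j}.\tag{5.2}$$
The weight in (5.2) is at least $e^{-\omega(|x|)}$. Hence $u_j$ converges in $L^1(e^{-\omega(|x|)}dx)$ to a function $u\ne0$.

Fix $L$ and $m$. By (5.1), for large $j$ the weight in (5.2) is at least $(1+|x|)^me^{-\omega(d_L(x))}$. Therefore
$$u_j\to u\quad\text{in }L^1\big((1+|x|)^me^{-\omega(d_L(x))}dx\big).\tag{5.3}$$
Also by (5.1), $\hat u_j$ vanishes on $L^\perp$ for large $j$. So $u_j$ has integral zero over every translate of $L$. By (5.3), $u$ has integral zero over almost every translate of $L$.

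*Smoothing.* Choose $\zeta\in C_c^\infty(\{|x|<1\})$ with $f=u*\zeta\not\equiv0$. Then $f$ is smooth and has integral zero over every $k$-plane. By (5.3),
$$|f(x)|\le C_{m,L}\,(1+|x|)^{-m}e^{\omega(d_L(x)+1)}.$$
Running the construction with the weight $\omega(\max(t-1,0))$ gives the stated bound. Finally, $f$ cannot have compact support, since $\hat f$ would then vanish on every $L^\perp$. ∎
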